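\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\hk}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\srank}{srank}
\numberwithin{equation}{section}

\begin{document}

\title[Mixed sums of Toeplitz and Hankel products]{Mixed sums of Toeplitz and small Hankel products on the harmonic Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

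\begin{abstract}
A finite sum of products of two Toeplitz or small Hankel operators on the harmonic Bergman space of the disk has the form $D_0+D_1U$, where $D_0,D_1$ are sums of Toeplitz products and $U$ is a reflection. For bounded harmonic symbols we prove that it has finite rank, or is compact, exactly when both $D_0$ and $D_1$ have that property. This settles the case left open by Cui and Huang. We also characterize finite rank, compactness and vanishing of a sum of Toeplitz products plus a Toeplitz operator with an arbitrary bounded symbol. This gives a Brown--Halmos theorem and classifies the finite-rank and compact semicommutators. For $N\ge2$ products, our compactness criterion uses derivatives of order at most $\lfloor N/2\rfloor+1$, and this order is optimal. The splitting of compactness fails if products of three factors, or one additional nonharmonic linear term, are allowed.
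\end{abstract}
\maketitle

\section{Introduction}

We consider operators on the harmonic Bergman space $b^2$ of the unit disk $\D$ that are quadratic in Toeplitz and small Hankel operators. Let $dA=\pi^{-1}dx\,dy$, let $Q$ be the orthogonal projection of $L^2(\D,dA)$ onto $b^2$, and put $(Uu)(z)=u(\bar z)$. A bounded function $\alpha$ defines the Toeplitz operator $T_\alpha u=Q(\alpha u)$ and the small Hankel operator $h_\alpha=T_\alpha U$. Since $UT_\alpha U=T_{U\alpha}$, a sum of products of the types $TT$, $Th$, $hT$ and $hh$ can be written as $D_0+D_1U$, where each $D_i$ is a sum of Toeplitz products.

On the analytic Bergman space, Ahern and \v Cu\v ckovi\'c \cite{AC} proved a Brown--Halmos theorem for harmonic symbols. Guo, Sun, and Zheng \cite{GSZ} treated finite-rank semicommutators, and Choe, Koo, and Lee \cite{CKL} treated finite sums of products. On $b^2$, Guo and Zheng \cite{GZ} described the Toeplitz and Hankel algebras modulo compact operators for symbols continuous on $\overline\D$. Dong and Zhou \cite{DZ} determined when a product of quasihomogeneous Toeplitz operators is Toeplitz. Tian, Wang, and Zhao \cite{TWZ} solved the commuting problem for an analytic and a coanalytic symbol, and Cui, Huang, Lu, and Zu \cite{CHLZ} classified finite-rank and compact commutators with bounded harmonic symbols.

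The closest result is that of Cui and Huang \cite{CH}, who characterized finite rank and compactness of one sum $D=\sum T_{\varphi_j}T_{\psi_j}$ with bounded harmonic symbols. They point out that their criteria do not cover $D_0+D_1U$. The difficulty is that, relative to the analytic and coanalytic subspaces, the off-diagonal blocks of $D_1$ become diagonal blocks of $D_1U$ and might cancel those of $D_0$. Their criteria also do not reach the general semicommutator $T_\varphi T_\psi-T_{\varphi\psi}$, since $\varphi\psi$ need not be harmonic. We treat both problems.

From \cite{CHLZ,CH} we take the weighted kernel identities, the kernel $\mathscr R$ below, the rescaling to a half-plane and a Wronskian argument. We reprove these in the form needed. There are two further steps. First, we separate kernel singularities along $zw=1$ from those along $z=w$ by applying the Alexandrov--Rozenblum extension \cite{AR} of Luecking's theorem \cite{Lu} to the Laplacian of a symbol; a similar use of Laplacians occurs in Rao's work on the Berezin transform \cite{Rao}. Second, we show that a nontrivial identity $D=T_\alpha$ would produce a decaying solution of a Legendre equation that has none.

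For $N\ge0$, bounded harmonic functions $\varphi_j,\psi_j$ and $\alpha\in L^\infty(\D)$, put
\begin{equation}\label{eq:X}
\begin{gathered}
X=T_\alpha+\sum_{j=1}^NT_{\varphi_j}T_{\psi_j},\\
\Phi(z,w)=\sum_{j=1}^N\varphi_j(z)\psi_j(w),\qquad \sigma(z)=\alpha(z)+\Phi(z,z).
\end{gathered}
\end{equation}
Our general operator is
\begin{equation}\label{eq:S}
S=X_0+X_1U,
\end{equation}
where $X_0,X_1$ have the form \eqref{eq:X}. A subscript $i$ marks the data of $X_i$. Identities involving $\alpha$ are understood almost everywhere.

\subsection{Finite-rank characterization}

A holomorphic kernel is \emph{separable} if it is a finite sum of products $a(z)b(w)$ of holomorphic functions. Such kernels form a ring $\Sep$. The least number of terms is denoted by $\srank$; for a matrix kernel, the terms are columns in $z$ times rows in $w$. We write $a\otimes b$ for $a(z)b(w)$ and put $\Delta=\partial_z\partial_w$.

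Decompose
\begin{equation}\label{eq:centered}
\varphi_j=\varphi_j(0)+f_j+Ug_j,\qquad \psi_j=\psi_j(0)+p_j+Uq_j,
\end{equation}
with $f_j,g_j,p_j,q_j$ holomorphic and zero at the origin. Define
\begin{gather}
\Theta=\sum_jf_j\otimes q_j=\sum_{m,n}\theta_{mn}z^mw^n,\notag\\
\cB=\sum_{m,n,l\ge0}\frac{(l+1)\,\theta_{m+l,n+l}}{(m+l+1)(n+l+1)}z^{m+1}w^{n+1},\label{eq:Bseries}\\
\mathscr R_{f,p}(z,w)=\int_w^z(f(t)-f(z))(p(t)-p(w))\,dt,\notag\\
\hk_G(z,w)=\int_\D\frac{G(\xi)\,dA(\xi)}{(1-z\bar\xi)^2(1-w\bar\xi)^2},\notag\\
C_+=\hk_\sigma+\frac{2zw}{(z-w)^3}\sum_j\mathscr R_{f_j,p_j},\qquad
C_-=\hk_{U\sigma}+\frac{2zw}{(z-w)^3}\sum_j\mathscr R_{g_j,q_j}.\notag
\end{gather}
We shall see that $(1-zw)^2\cB$ and $(z-w)^3C_\pm$ are always separable. Thus condition (iii) below consists of three divisibility conditions in $\Sep$.

\begin{theorem}\label{thm:finite}
\textup{(a)} The operator $X$ has finite rank if and only if
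\begin{enumerate}
\item[(i)] $\Theta=\sum_jp_j\otimes g_j$;
\item[(ii)] $\sigma(z)-\Theta(z,\bar z)$ is harmonic, and $\sigma(z)=(1-|z|^2)^2H(z,\bar z)$ for some $H\in\Sep$;
\item[(iii)] $\cB$, $C_+$ and $C_-$ are separable.
\end{enumerate}
For harmonic $\alpha$ these conditions reduce to $\sigma=0$, $\Theta=0$ and $C_\pm\in\Sep$.

\textup{(b)} Suppose that $\alpha_0,\alpha_1$ are $C^1$ near the diameter $(-1,1)$, or that $N_0N_1=0$. Then $S$ has finite rank if and only if both $X_0$ and $X_1$ do. In that case, with $\Lambda=H+\Delta\cB-\Theta$ and $\Lambda^t(z,w)=\Lambda(w,z)$,
\begin{equation}\label{eq:rank}
\rank S=\srank\begin{pmatrix}\Lambda_0+C_{1,+}&\Lambda_1+C_{0,+}\\ \Lambda_1^t+C_{0,-}&\Lambda_0^t+C_{1,-}\end{pmatrix}.
\end{equation}
\end{theorem}

For $\alpha=0$, part (a) is the criterion of \cite[Theorem~1.1]{CH}.

\subsection{Compactness characterizations}

Let $\beta(z,w)=\operatorname{arctanh}|(z-w)/(1-z\bar w)|$. Let $\widetilde\sigma(a)=(1-|a|^2)^2\int_\D\sigma(\xi)|1-a\bar\xi|^{-4}dA(\xi)$ be the Berezin transform. As in \cite{CH}, put
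\[
\omega_R(a)=\sup_{\beta(z,a),\,\beta(w,a)<R}\Bigl|\sum_j(\varphi_j(z)-\varphi_j(a))(\psi_j(w)-\psi_j(a))\Bigr|.
\]
We use the hypothesis
\begin{equation*}\tag{A}\label{eq:A}
\alpha_0\text{ and }\alpha_1\text{ are harmonic,}\quad\text{or}\quad N_0N_1=0 .
\end{equation*}
It covers every mixture $D_0+D_1U$. It also covers every operator $D+T_{\alpha_0}+h_{\alpha_1}$ with arbitrary bounded $\alpha_0,\alpha_1$.

\begin{theorem}\label{thm:compact}
Under \eqref{eq:A}, the following are equivalent. All limits are taken as $|z|\to1$.
\begin{enumerate}
\item[(i)] $S$ is compact.
\item[(ii)] $X_0$ and $X_1$ are compact.
\item[(iii)] For each of $X_0,X_1$, we have $\widetilde\sigma(z)\to0$, and $\omega_R(z)\to0$ for some (equivalently, every) $R>0$.
\item[(iv)] For each of $X_0,X_1$, we have $\widetilde\sigma(z)\to0$,
\[
(1-|z|^2)^2\Bigl(\Bigl|\sum_j\partial\varphi_j\,\bar\partial\psi_j\Bigr|+\Bigl|\sum_j\bar\partial\varphi_j\,\partial\psi_j\Bigr|\Bigr)\to0,
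\]
and, for $2\le k\le N+1$,
\[
(1-|z|^2)^k\Bigl(\Bigl|\sum_j\partial^{\lceil k/2\rceil}\varphi_j\,\partial^{\lfloor k/2\rfloor}\psi_j\Bigr|
+\Bigl|\sum_j\bar\partial^{\lceil k/2\rceil}\varphi_j\,\bar\partial^{\lfloor k/2\rfloor}\psi_j\Bigr|\Bigr)\to0.
\]
\end{enumerate}
If $\alpha$ is harmonic, $\widetilde\sigma$ may be replaced by $\sigma$.
\end{theorem}

The case $X_1=0$, $\alpha_0=0$ is \cite[Theorem~1.2]{CH}, except that the derivatives there reach order $N$, and here only order $\lfloor N/2\rfloor+1$. The last condition in \cite{CH} was shown to be indispensable for even $N$. The next theorem covers all $N\ge2$, and shows that the splitting in Theorem~\ref{thm:compact} has reached its limit in two directions.

\begin{theorem}\label{thm:sharp}
\textup{(a)} For every $N\ge2$ there is a noncompact sum of $N$ Toeplitz products with bounded analytic symbols such that $\sigma=0$ and $\sum_j\varphi_j^{(m)}\psi_j^{(n)}=0$ whenever $m,n\ge1$ and $m+n\le N$. Hence the order $\lfloor N/2\rfloor+1$ in a criterion of type \textup{(iv)} cannot be lowered.

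\textup{(b)} There are noncompact $X_0,X_1$ of the form \eqref{eq:X}, with $\alpha_0$ real analytic and $\alpha_1$ harmonic, such that $X_0+X_1U$ is compact.

\textup{(c)} There are noncompact sums $X_0,X_1$ of products of at most three Toeplitz operators with bounded harmonic symbols such that $X_0+X_1U$ is compact.
\end{theorem}

We do not decide whether Theorem~\ref{thm:finite}(b) extends to longer products, or whether its $C^1$ assumption can be removed. When \eqref{eq:A} fails, our only compactness test is the one by limit operators in Lemma~\ref{lem:limits}.

\section{Finite rank}\label{sec:finite}

We work simultaneously on $\Omega=\D$ and on $\Omega=\HH=\{\operatorname{Re}z>0\}$, with the following notation.
\[
\begin{array}{c|cccc}
\Omega&\rho(z,w)&\kappa(z,w)&\varepsilon&o\\\hline
\D&1-zw&zw&1&0\\
\HH&z+w&1&0&1
\end{array}
\]
Terms containing $\varepsilon$ are absent on $\HH$, and the centering in \eqref{eq:centered} takes place at $o$. Put $k_w=\rho(\cdot,w)^{-2}$ and $(u,v)=\int_\Omega uv\,dA$. The projection onto the analytic Bergman space $A^2$ is $Pu(z)=(u,Uk_z)$, and $Qu=Pu+UPUu-\varepsilon\int u\,dA$. Toeplitz operators are symmetric for this bilinear pairing, and $(u,v)=\varepsilon u(0)v(0)$ for $u,v\in A^2$.

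For a bounded operator $Y$ on $b^2(\Omega)$, let $[Y](z,w)=(Yk_w,Uk_z)$. The functions $k_w$ and $Uk_w$ span a dense subspace, so
\begin{equation}\label{eq:matrix}
\rank Y=\srank\begin{pmatrix}[Y]&[YU]\\ [UY]&[UYU]\end{pmatrix}.
\end{equation}

We use three elementary facts. A kernel has $\srank\le r$ exactly when its evaluation determinants of order $r+1$ vanish; so this bound survives pointwise limits and division by a nonzero holomorphic function of one variable. A holomorphic kernel that vanishes at all points $(z,\bar z)$ is zero (\emph{polarization}). Finally, a sum $\sum_j\mathcal L(a_j,b_j)$ with $\mathcal L$ bilinear depends only on $\sum_j a_j\otimes b_j$.

Let $\cG$ be the algebra of measurable functions bounded by $C(1+\beta(\cdot,o))^m$ for some $C,m$, where $\beta$ is the hyperbolic distance of $\Omega$. If $G\in\cG$, then $Gk_w\in L^2$. By the interior gradient estimate and integration along geodesics, a harmonic member of $\cG$ equals $a+Ub$ with holomorphic $a,b\in\cG$. For such $a,b$,
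\begin{equation}\label{eq:repro}
P((a+Ub)k_w)=(a+b(w))k_w .
\end{equation}
For $G\in\cG$ put
\[
\cW_G=(Gk_w,Uk_z),\qquad \hk_G=(GUk_w,Uk_z).
\]
Thus $\cW_{a+Ub}=\rho^{-2}(a(z)+b(w))$ and $\hk_{Ub}=\varepsilon b(0)$.

\begin{lemma}\label{lem:hankel}
If $G\in\cG$, then $(z-w)^3\hk_G\in\Sep$. If $f\in\cG$ is holomorphic and $F'=f$, then
\begin{equation}\label{eq:hankel}
\hk_f=\Delta\Bigl(\kappa\,\frac{F(z)-F(w)}{z-w}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The identity $x^{-2}y^{-2}=6\int_0^1t(1-t)(tx+(1-t)y)^{-4}dt$ gives
\[
(z-w)^3\hk_G(z,w)=6\int_w^z(u-w)(z-u)\,\hk_G(u,u)\,du,
\]
which is separable. On $\D$, formula \eqref{eq:hankel} holds for monomials, and hence for all $f\in A^2$. On $\HH$ we have
\begin{equation}\label{eq:second}
6\int_\HH f(\xi)(u+\bar\xi)^{-4}dA(\xi)=f''(u).
\end{equation}
To see this, differentiate the reproducing formula for $f(\xi)(1+\delta\xi)^{-2}$ and let $\delta\downarrow0$. Therefore both sides of \eqref{eq:hankel} equal $\int_0^1t(1-t)f''(tz+(1-t)w)\,dt$.
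\end{proof}

For holomorphic $f,q\in\cG$, define
\[
\cN_{f,q}(z,w)=\bigl(U\hk_q(\cdot,w),\hk_f(\cdot,z)\bigr),\qquad \cB_{f,q}=\int_o^z\!\!\int_o^w\cN_{f,q},\qquad \cB=\sum_j\cB_{f_j,q_j}.
\]
Note that $\cN_{f,q}(z,w)=\cN_{q,f}(w,z)$. On $\D$, evaluation on monomials shows that $\cB$ is the series \eqref{eq:Bseries}.

\begin{lemma}\label{lem:B}
We have $\rho^2\cB\in\Sep$, and hence $\rho^4\Delta\cB\in\Sep$. If $\rho^2\Delta\cB\in\Sep$, then $\cB\in\Sep$. On $\HH$,
\begin{equation}\label{eq:PDE}
\Delta^3(\rho^2\cB)=\Delta^2\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Consider one pair $f,q$, and first replace both functions by zero outside a compact set $E$. Put $x=\rho(z,\bar\xi)$, $y=\rho(w,\bar\eta)$ and $m=\rho(\bar\xi,\bar\eta)$. Then $\cN_{f,q}=\iint f(\xi)q(\eta)(xym)^{-2}$. Up to a kernel of the form $a(z)+b(w)$, it follows that
\[
\cB_{f,q}=\iint_{E\times E}\frac{\kappa\, f(\xi)q(\eta)}{xym^2}\,dA(\xi)\,dA(\eta).
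\]
We have $\rho=x+z\bar\xi y-zwm$ on $\D$ and $\rho=x+y-m$ on $\HH$. Each term in the expansion of $\rho^2$ cancels $x$, $y$ or $m^2$. The resulting integral is respectively a polynomial of bounded degree in $z$, such a polynomial in $w$, or a product of one-variable functions. So $\srank(\rho^2\cB_{f,q})$ is bounded by an absolute constant. On $\HH$,
\[
\Delta\frac{\rho^2}{xym^2}=\frac1{x^2y^2}-\frac1{x^2m^2}-\frac1{y^2m^2},
\qquad\text{so}\qquad \Delta^3\frac{\rho^2}{xym^2}=\frac{36}{x^4y^4},
\]
while $\Delta^3$ annihilates $\rho^2(a(z)+b(w))$. As $E$ increases to $\Omega$, the functions $\hk_f(\cdot,z)$ and $\hk_q(\cdot,w)$ converge in $L^2$, locally uniformly in $z,w$. This proves the first assertion and, by \eqref{eq:second}, the last.

Suppose that $\rho^2\Delta\cB\in\Sep$ and $\cB=\rho^{-k}\Psi$, with $\Psi\in\Sep$ and $k\in\{1,2\}$. Since $\rho_z\rho_w=\kappa$,
\[
\rho^{k+2}\Delta\cB\in k(k+1)\kappa\Psi+\rho\,\Sep .
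\]
The left side lies in $\rho\,\Sep$, and $\kappa\equiv1$ modulo $\rho$. Thus $\Psi\in\rho\,\Sep$, and $k$ can be lowered by one. Two applications give $\cB\in\Sep$.
\end{proof}

Write $\Theta^\flat(z)=\Theta(z,\bar z)$. If $F_f$ denotes a primitive of $f$, then
\begin{equation}\label{eq:R}
\begin{split}
\mathscr R_{f,p}={}&(z-w)f(z)p(w)-f(z)(F_p(z)-F_p(w))\\
&-p(w)(F_f(z)-F_f(w))+F_{fp}(z)-F_{fp}(w).
\end{split}
\end{equation}
This kernel is separable, it vanishes to third order on $z=w$, and
\begin{equation}\label{eq:DR}
\Delta\mathscr R_{f,p}=(z-w)f'(z)p'(w).
\end{equation}

\begin{proposition}\label{prop:kernels}
For $X$ as in \eqref{eq:X}, on either domain,
\begin{align}
[X]&=\cW_{\sigma-\Theta^\flat}+(\rho^{-2}-\varepsilon)\Theta+\Delta\cB,\label{eq:diag}\\
[XU]&=\hk_\sigma+\frac{2\kappa}{(z-w)^3}\sum_j\mathscr R_{f_j,p_j}.\label{eq:cross}
\end{align}
These formulas hold for the centered components, and also for any decompositions $\varphi_j=f_j+Ug_j$, $\psi_j=p_j+Uq_j$. The kernels $[UXU]$ and $[UX]$ are obtained by the substitutions $\sigma\to U\sigma$, $f_j\leftrightarrow g_j$, $p_j\leftrightarrow q_j$.
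\end{proposition}

\begin{proof}
Subtracting constants from $\varphi_j,\psi_j$ can be compensated by a harmonic change of $\alpha$ that leaves $\sigma$ unchanged. Also $[T_\alpha]=\cW_\alpha$ and $[T_\alpha U]=\hk_\alpha$. It therefore suffices to treat $T_\varphi T_\psi$ with $\varphi=f+Ug$ and $\psi=p+Uq$. By \eqref{eq:repro},
\begin{equation}\label{eq:vectors}
\begin{aligned}
T_\psi k_w&=(p+q(w))k_w+U\bigl(\hk_q(\cdot,w)-\varepsilon q(w)\bigr),\\
T_\varphi Uk_z&=U\bigl((g+f(z))k_z\bigr)+\hk_f(\cdot,z)-\varepsilon f(z).
\end{aligned}
\end{equation}
On $\D$, the function $\hk_f(\cdot,z)-f(z)$ vanishes at the origin. Pairing the two vectors gives
\[
[T_\varphi T_\psi]=\cW_{pUg}+\frac{f(z)p(z)+f(z)q(w)+g(w)q(w)}{\rho^2}+\cN_{f,q}-\varepsilon f(z)q(w),
\]
which is \eqref{eq:diag}. Next pair $T_\psi Uk_w$ with $T_\varphi Uk_z$, using $(Uv,\hk_f(\cdot,z))=(Uv,fUk_z)$ for $v\in A^2$. The result is
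\[
[T_\varphi T_\psi U]=\hk_{\varphi\psi}+f(z)\hk_p+p(w)\hk_f-\hk_{fp}-\varepsilon f(z)p(w).
\]
By \eqref{eq:hankel} and \eqref{eq:R}, the last four terms add up to $2\kappa(z-w)^{-3}\mathscr R_{f,p}$. The final assertion follows from $UT_\varphi U=T_{U\varphi}$.
\end{proof}

We now use the theorem of Alexandrov and Rozenblum \cite[Theorem~3.1]{AR}: \emph{if $\mu$ is a compactly supported distribution on $\C$ and the matrix $(\langle\mu,\bar\xi^m\xi^n\rangle)_{m,n\ge0}$ has finite rank, then $\mu$ has finite support.}

\begin{lemma}\label{lem:rigid}
Let $G\in\cG$, and suppose that $\rho^k(z-w)^l\cW_G\in\Sep$ for some integers $k,l\ge0$.
\begin{enumerate}
\item[(a)] If $l=0$, or if $G$ is $C^1$ near $\Omega\cap\mathbb R$, then $G$ is harmonic.
\item[(b)] If $k=0$, then $G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\chi(z)=(1+z)/(1-z)$ satisfies $\cW^\D_{G\circ\chi}(z,w)=\chi'(z)\chi'(w)\cW^\HH_G(\chi z,\chi w)$. Up to one-variable factors, it carries $z+w$ to $1-zw$ and preserves $z-w$. So we may assume $\Omega=\D$.

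Let $\mu=\partial\bar\partial(G\mathbf 1_\D)$, a distribution on $\C$. Then
\[
\cW_G=\sum_{m,n\ge0}z^mw^n\langle\mu,\bar\xi^{m+1}\xi^{n+1}\rangle .
\]
The coefficient of $z^{m+k+l}w^{n+k+l}$ in $\rho^k(z-w)^l\cW_G$ is therefore
\[
\bigl\langle|\xi|^2(|\xi|^2-1)^k(\xi-\bar\xi)^l\mu,\ \bar\xi^m\xi^n\bigr\rangle .
\]
These coefficients form a matrix of finite rank. Apart from finitely many points, $\mu$ is thus supported on the unit circle (if $k>0$) and the real axis (if $l>0$). By Weyl's lemma, $G\mathbf 1_\D$ is harmonic elsewhere.

Isolated singularities in $\D$ are removable because $G$ is locally bounded, and a $C^1$ function harmonic off a line is harmonic. This proves (a). If $k=0$, then $G\mathbf 1_\D$ is harmonic in the upper and lower half-planes with finitely many points removed, and vanishes outside $\D$. Unique continuation proves (b).
\end{proof}

\begin{proposition}\label{prop:single}
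On either domain, suppose that $X$ has finite rank.
\begin{enumerate}
\item[(a)] The kernel $\cB$ is separable, and $\Delta\cB$ has factors in $A^2$. There are $H\in\Sep$ and holomorphic $a,b$ such that
\[
\rho^2H=\Theta+a(z)+b(w),\qquad\sigma(z)=(\rho^2H)(z,\bar z),\qquad[X]=H+\Delta\cB-\varepsilon\Theta .
\]
\item[(b)] If $\alpha$ is harmonic, then $\Theta=0$, $\sigma=0$ and $[X]=[UXU]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:diag} and Lemma~\ref{lem:B}, $\rho^4\cW_{\sigma-\Theta^\flat}\in\Sep$. Lemma~\ref{lem:rigid} gives $\sigma-\Theta^\flat=a+Ub$. Hence
\[
[X]=\rho^{-2}(\Theta+a(z)+b(w))+\Delta\cB-\varepsilon\Theta .
\]
This shows that $\rho^2\Delta\cB\in\Sep$. By Lemma~\ref{lem:B}, $\cB$ is separable, and then so is the first term, which we call $H$. Since $\hk_{f_j}=\hk_{\varphi_j-\varphi_j(o)}$, we have
\[
\cN_{f_j,q_j}(\cdot,w)=P\bigl((\varphi_j-\varphi_j(o))U\hk_{q_j}(\cdot,w)\bigr)\in A^2 .
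\]
The slices in the other variable lie in $A^2$ by symmetry. This proves (a).

If $\alpha$ is harmonic, then $\sigma-\Theta^\flat$ differs from $\sum p_jUg_j$ by a harmonic function. So $\sum p_j'(z)g_j'(\bar z)=0$, and polarization and centering give $\sum p_j\otimes g_j=0$. The same argument for $UXU$ gives $\Theta=0$. Hence $\cB=0$ and $[X]=\cW_\sigma$, so $\sigma=0$ by Lemma~\ref{lem:rigid}(b). Both diagonal kernels now vanish by Proposition~\ref{prop:kernels}.
\end{proof}

\begin{proposition}\label{prop:split}
On either domain, suppose that $\alpha_0,\alpha_1$ are $C^1$ near $\Omega\cap\mathbb R$, or that $N_0N_1=0$. If $S$ has finite rank, then so do $X_0$ and $X_1$. If \eqref{eq:A} holds and $S=0$, then $X_0=X_1=0$.
\end{proposition}

\begin{proof}
We have $[S]=[X_0]+[X_1U]$, and $(z-w)^3[X_1U]\in\Sep$ by \eqref{eq:cross} and Lemma~\ref{lem:hankel}. Hence
\begin{equation}\label{eq:cubic}
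(z-w)^3[X_0]\in\Sep .
\end{equation}
If $N_0=0$, then $[X_0]=\cW_{\alpha_0}$, and Lemma~\ref{lem:rigid}(b) gives $X_0=0$. Both assertions follow in this case. If $N_1=0$, apply the same argument to $SU$.

In the $C^1$ case, \eqref{eq:diag} and \eqref{eq:cubic} give $\rho^4(z-w)^3\cW_{\sigma_0-\Theta_0^\flat}\in\Sep$. By Lemma~\ref{lem:rigid}(a), $\sigma_0-\Theta_0^\flat$ is harmonic, and therefore $\rho^4[X_0]\in\Sep$. Now
\[
1-z^2=\rho-z(z-w)\ \text{ on }\D,\qquad 2z=\rho+(z-w)\ \text{ on }\HH .
\]
The sixth power of the left side lies in the ideal generated by $\rho^4$ and $(z-w)^3$, so its product with $[X_0]$ is separable. Since it depends on $z$ alone, $[X_0]$ is separable, and so is $[X_1U]$. Applying this to $SU$, $US$ and $USU$ gives the other six kernels of $X_0$ and $X_1$. By \eqref{eq:matrix}, both operators have finite rank.

Finally let $S=0$ with harmonic $\alpha_0,\alpha_1$. Proposition~\ref{prop:single}(b) gives $[X_i]=[UX_iU]=0$. The four kernels of $S$ are then $[X_1U]$, $[X_0U]$, $[UX_0]$ and $[UX_1]$, so these vanish too.
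\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $X$ has finite rank. Proposition~\ref{prop:single}(a) gives (ii) and $\cB\in\Sep$. Also $C_+=[XU]$ and $C_-=[UX]$ are separable. The same proposition, applied to $UXU$, shows that $\sigma-\sum p_jUg_j$ is harmonic. So $\Theta^\flat-\sum p_jUg_j$ is harmonic, and polarization and centering give (i).

Conversely, assume (i)--(iii). By (ii) and polarization, \eqref{eq:diag} becomes $[X]=\Lambda$. By (i) and the symmetry of $\cN$, we have $[UXU]=\Lambda^t$. All four kernels in \eqref{eq:matrix} are separable, so $X$ has finite rank.

For harmonic $\alpha$, the reduced conditions are necessary by Proposition~\ref{prop:single}(b). They make $\sum p_jUg_j$ harmonic, and so imply (i)--(iii). Part (b) follows from Proposition~\ref{prop:split} and \eqref{eq:matrix}.
\end{proof}

With nonharmonic $\alpha$, finite rank does not force $\sigma=0$. For example,
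\[
T_{1+2|z|^2-|z|^4}-2(T_zT_{\bar z}+T_{\bar z}T_z)+T_{z^2}T_{\bar z^2}+T_{\bar z^2}T_{z^2}
\]
has $\sigma=(1-|z|^2)^2$, $\Lambda=\frac13+\frac89zw$ and $C_\pm=\frac13$. Its rank is three.

\section{Compactness}

We first determine when $S$ vanishes on the half-plane, and then transfer the answer to the boundary of the disk. Write
\[
\Phi^\circ(z,w)=\sum_j(\varphi_j(z)-\varphi_j(o))(\psi_j(w)-\psi_j(o)).
\]
The condition $\Phi^\circ=0$ says that $\Phi$ is a function of $z$ plus a function of $w$, so it does not depend on the base point.

\subsection{Mixed sums on the half-plane}

\begin{lemma}\label{lem:legendre}
Let $\Psi$ be holomorphic on $\HH^2$, and let $\Delta\Psi$ be separable with factors in $A^2(\HH)$. If $\nu\in\{0,1\}$ and
\[
\Delta^3(\rho^2\Psi)+\nu\,\Delta^2(\rho^2\Delta\Psi)=0,
\]
then $\Delta\Psi=0$.
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem for $A^2(\HH)$,
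\[
\Delta\Psi=\int_0^\infty\!\!\int_0^\infty ts\,B(t,s)e^{-tz-sw}\,dt\,ds,\qquad\iint ts\,|B|^2<\infty .
\]
Leibniz' rule gives $\Delta^3\rho^2=\mathcal L\Delta$, where $\mathcal L$ is a differential operator with polynomial coefficients. The hypothesis is thus a differential equation for $\Delta\Psi$. The Laplace transform is injective on tempered distributions supported in the closed quadrant. Under it, $\Delta$ corresponds to multiplication by $ts$, and $\rho$ to $\tau=\partial_t+\partial_s$. After division by $(ts)^2$, we obtain
\[
ts\,\tau^2B+\nu\,\tau^2(tsB)=0
\]
as distributions in the open quadrant.

For almost every $d\in\mathbb R$, the function $b(s)=B(s+d,s)$ is therefore square integrable near infinity and solves
\[
b''=0\quad(\nu=0),\qquad\quad s(s+d)b''+(2s+d)b'+b=0\quad(\nu=1)
\]
for $s>\max(0,-d)$. The second equation has a regular singular point at infinity, with exponents $\lambda_\pm=(-1\pm \mathrm i\sqrt3)/2$. Its nonzero solutions are $c_+s^{\lambda_+}+c_-s^{\lambda_-}+O(s^{-3/2})$ with $(c_+,c_-)\ne0$. So neither equation has a nonzero solution that is square integrable near infinity, and $B=0$.
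\end{proof}

\begin{proposition}\label{prop:halfplane}
On $\HH$, under \eqref{eq:A}, $S=0$ if and only if $\sigma_i=0$ and $\Phi_i^\circ=0$ for $i=0,1$.
\end{proposition}

\begin{proof}
If $\Phi^\circ=0$, bilinearity gives $X=T_\sigma$. This proves sufficiency. For necessity, Proposition~\ref{prop:split} reduces us to one equation $X=0$. Proposition~\ref{prop:single}(a) then gives $H=-\Delta\cB$, and hence
\[
\Delta^2(\rho^2\Delta\cB)=-\Delta^2\Theta=-\Delta^3(\rho^2\cB)
\]
by \eqref{eq:PDE}. Lemma~\ref{lem:legendre} yields $H=0$. Thus $\sigma=0$ and $\Theta+a(z)+b(w)=0$, and centering gives $\Theta=0$. For $UXU$ the same argument gives $\sum g_j\otimes p_j=0$. Since $[XU]=[UX]=0$, formulas \eqref{eq:cross} and \eqref{eq:DR} give $\sum f_j\otimes p_j=\sum g_j\otimes q_j=0$. These four identities say that $\Phi^\circ=0$.
\end{proof}

\subsection{Boundary limits}

We use the rescaling of \cite{CHLZ,CH}. For $a_n=r_n\zeta_n$ with $|\zeta_n|=1$ and $\delta_n=1-r_n\downarrow0$, put
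\[
L_n(z)=\zeta_n(1-\delta_nz),\qquad\Omega_n=L_n^{-1}(\D).
\]
The domains $\Omega_n$ exhaust $\HH$, and $L_n(1)=a_n$. We have $\tanh\beta(L_nz,a_n)=|z-1|/|1+r_nz|$. So for fixed $R$ and large $n$, the preimage of $\{\beta(\cdot,a_n)<R\}$ lies in a fixed compact subset of $\HH$ and contains a fixed neighborhood of $1$.

In the next lemma, $X_i$ may be the sum of $T_{\alpha_i}$ and finitely many products, of any length, of Toeplitz operators with bounded harmonic symbols. Extend the rescaled symbols by zero outside $\Omega_n$. Call $(a_n)$ \emph{admissible} if
\begin{itemize}
\item the harmonic symbols, composed with $L_n$, converge locally uniformly;
\item the functions $\alpha_i\circ L_n$ converge weak-$*$ in $L^\infty(\HH)$;
\item $(1-\bar\zeta_n^2)/\delta_n$ tends to $\infty$ or to a finite limit, necessarily of the form $\mathrm ic$ with $c$ real.
\end{itemize}
Every sequence tending to the boundary has an admissible subsequence. Let $X_i^\infty$ be the operator on $b^2(\HH)$ formed from the limit symbols, and put $(U_cu)(z)=u(\bar z+\mathrm ic)$.

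\begin{lemma}\label{lem:limits}
The operator $S=X_0+X_1U$ is compact if and only if, for every admissible sequence,
\[
X_0^\infty=X_1^\infty=0\quad\text{when }c=\infty,\qquad X_0^\infty+X_1^\infty U_c=0\quad\text{when }c\in\mathbb R .
\]
\end{lemma}

\begin{proof}
Let $V_nu=\delta_n\mathbf 1_{\Omega_n}u\circ L_n$, an isometry of $L^2(\D)$ into $L^2(\HH)$. Put $Y^{(n)}=V_nYQV_n^*$ and $Q_n=V_nQV_n^*$. Let $\Gamma_w$ denote the harmonic reproducing kernel, and put $\Gamma^n_w=\delta_nV_n\Gamma_{L_nw}$. If $w_n\to w\in\HH$, the formula
\[
1-L_nz\,\overline{L_nw}=\delta_n(z+\bar w-\delta_nz\bar w)
\]
shows that $\Gamma^n_{w_n}\to\Gamma_w^\HH$ pointwise and that the norms converge. So the convergence holds in $L^2$. Hence the projections $Q_n$ converge to $Q_\HH$ weakly, and therefore strongly. The rescaled products with harmonic symbols then converge strongly, together with their adjoints, and $T_{\alpha_i}^{(n)}$ converges weakly.

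The operator $W_n=V_nUV_n^*$ commutes with $Q_n$. On $\Omega_n$ it is composition with $z\mapsto\bar\zeta_n^2\bar z+(1-\bar\zeta_n^2)/\delta_n$. If $c$ is finite, $W_n\to U_c$ strongly. If $c=\infty$, then $\int|W_nu||v|\,dA\to0$ for all $u,v\in L^2(\HH)$. Consequently $S^{(n)}$ converges weakly to $(X_0^\infty+X_1^\infty U_c)Q_\HH$ in the first case, and to $X_0^\infty Q_\HH$ in the second. The stated condition therefore means that $S^{(n)}$ and $(SU)^{(n)}$ tend weakly to zero. This holds for compact $S$, because $V_n^*u\to0$ weakly.

For the converse we use a Schur test localization of the kind in \cite{AZ,IMW}. The operator $SQ$ has kernel $S(z,w)=\langle S\Gamma_w,\Gamma_z\rangle$, and $SUQ$ has kernel $S(z,\bar w)$. Since $\delta_n^2S(a_n,L_nw_n)=\langle S^{(n)}\Gamma^n_{w_n},\Gamma_1^n\rangle$, passing to subsequences gives, for each $R$,
\[
(1-|z|^2)^2\sup_{\beta(z,w)<R}\bigl(|S(z,w)|+|S(z,\bar w)|\bigr)\to0\qquad(|z|\to1).
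\]
Let $E_R=\{(z,w):\min(\beta(z,w),\beta(z,\bar w))<R\}$. The kernel $(1-|z|^2)^{-2}\mathbf 1_{E_R}$ has bounded row and column integrals. So $S(z,w)\mathbf 1_{E_R}$ defines a norm limit of Hilbert--Schmidt operators.

It remains to show that the complementary part is small. Let $P^+$ have kernel $|1-z\bar w|^{-2}$, and let $P_R^+$ have the same kernel restricted to $\beta(z,w)\ge R$. The latter kernel is at most
\[
(\cosh R)^{-1/2}\,\frac{(1-|z|^2)^{-1/4}(1-|w|^2)^{-1/4}}{|1-z\bar w|^{3/2}} .
\]
Schur's test with the function $(1-|z|^2)^{-1/2}$ and the Forelli--Rudin estimate give $\|P_R^+\|\le C(\cosh R)^{-1/2}$ for all $R\ge0$. Now $|S(z,w)|\le C(J(z,w)+J(z,\bar w))$, where $J$ is the kernel of $\sum_{l=1}^M(P^+)^l$ for some $M$. By the triangle inequality, $J\mathbf 1_{\beta\ge R}$ is dominated by a fixed finite sum of products in which one factor is $P^+_{R/M}$ and the others are $P^+$. Hence the part of $S(z,w)$ off $E_R$ has operator norm tending to zero as $R\to\infty$.
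\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Hypothesis \eqref{eq:A} passes to the limit operators, and a vertical translation conjugates $U_c$ to $U$. By Lemma~\ref{lem:limits} and Proposition~\ref{prop:halfplane}, $S$ is compact if and only if both $X_0$ and $X_1$ satisfy
\begin{equation}\label{eq:limitzero}
\sigma^\infty=0,\qquad(\Phi^\infty)^\circ=0\qquad\text{along every admissible sequence.}
\end{equation}
Applying this also to each $X_i$ alone proves that (i) and (ii) are equivalent. We now translate \eqref{eq:limitzero}. Each boundary limit in (iii) or (iv) can be tested along admissible sequences, and $|L_nz|\to1$ for fixed $z\in\HH$.

The rescaled normalized analytic kernels converge in $L^2$, as in the last proof. Thus $\widetilde\sigma(L_nz)\to(2\operatorname{Re}z)^2\cW_{\sigma^\infty}(z,\bar z)$. By polarization and Lemma~\ref{lem:rigid}(b), all $\sigma^\infty$ vanish if and only if $\widetilde\sigma\to0$. If $\alpha$ is harmonic, $\sigma\circ L_n$ converges locally uniformly, so this is also equivalent to $\sigma\to0$.

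If all $(\Phi^\infty)^\circ$ vanish, local uniform convergence gives $\omega_R\to0$ for every $R$. If $\omega_R\to0$ for one $R$, then $(\Phi^\infty)^\circ$ vanishes near $(1,1)$, and hence everywhere by real analyticity. This proves the equivalence with (iii).

For (iv), we have $|L_n'|=\delta_n$ and $(1-|L_nz|^2)/\delta_n\to2\operatorname{Re}z$. So the weighted limits hold exactly when the corresponding unweighted sums vanish identically for all limit symbols. They do vanish if $(\Phi^\infty)^\circ=0$. Conversely, suppose that they vanish. Polarization gives $\partial_z\partial_{\bar w}\Phi^\infty=\partial_{\bar z}\partial_w\Phi^\infty=0$.

Let $F=\partial_z\partial_w\Phi^\infty$, a holomorphic kernel with $\srank F\le N$. Suppose that all derivatives of $F$ of order less than $m$ vanish on $z=w$. Differentiating along the diagonal shows that those of order $m$ agree there up to sign. If $m<N$, the condition with $k=m+2$ makes them zero. By induction, $(\partial_z^mF)(z,z)=0$ for $m<N$. As in \cite[Lemma~3.4]{CH}, write $F=\sum_{l\le r}u_l\otimes v_l$ with $r\le N$ and independent $u_l$. Their Wronskian is not identically zero, so the equations $\sum_lu_l^{(m)}v_l=0$, $m<r$, give $F=0$. Likewise $\partial_{\bar z}\partial_{\bar w}\Phi^\infty=0$. All four mixed derivatives vanish, and so $(\Phi^\infty)^\circ=0$.
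\end{proof}

\section{Consequences and examples}

The first consequence is a Brown--Halmos theorem for finite sums on $b^2(\D)$. Its proof compares Taylor coefficients one diagonal at a time, as is done for commutators in \cite{TWZ}.

\begin{corollary}\label{cor:BH}
On $\D$, $X=0$ if and only if $\sigma=0$ and $\Phi^\circ=0$. Under \eqref{eq:A}, $S=0$ if and only if $X_0=X_1=0$. In particular, for bounded harmonic $\varphi,\psi$ and $\alpha\in L^\infty$, we have $T_\varphi T_\psi=T_\alpha$ exactly when $\alpha=\varphi\psi$ and $\varphi$ or $\psi$ is constant.
\end{corollary}

\begin{proof}
Sufficiency follows from bilinearity, and the second assertion from Proposition~\ref{prop:split}. Suppose that $X=0$. Proposition~\ref{prop:single}(a) gives
\begin{equation}\label{eq:disczero}
\rho^2(\Delta\cB-\Theta)=-\Theta-a(z)-b(w).
\end{equation}
Fix $d\ge0$. Put $\theta_k=\theta_{k+d,k}$, $\pi_k=(k+1)(k+d+1)$ and $b_k=\sum_{l\ge0}(l+1)\theta_{k+l}/\pi_{k+l}$. Then $\theta_k=\pi_k(b_k-2b_{k+1}+b_{k+2})$, and the corresponding coefficient of $\Delta\cB$ is $\pi_kb_k$. Since $\Delta\cB$ has factors in $A^2$, we have $\sum\pi_k|b_k|^2<\infty$. Comparing coefficients in \eqref{eq:disczero} and using $\pi_k-2\pi_{k-1}+\pi_{k-2}=2$ gives
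\[
\pi_{k-1}(b_{k+1}-b_k)-\pi_{k-2}(b_k-b_{k-1})+b_k=0\qquad(k\ge2).
\]
The vectors $v_k=(b_k,(k+d)(b_{k+1}-b_k))^t$ are square summable and satisfy
\[
v_{k+1}=\Bigl(I+\frac1k\begin{pmatrix}0&1\\-1&-1\end{pmatrix}+O(k^{-2})\Bigr)v_k .
\]
The displayed matrix has eigenvalues $\lambda_\pm$. In the Euclidean norm of an eigenbasis, $|v_{k+1}|\ge(1-\frac1{2k}-O(k^{-2}))|v_k|$. If $v_k\ne0$ for some large $k$, then $|v_k|\ge Ck^{-1/2}$ from there on with $C>0$, which is impossible. So $b_k=0$ for large $k$, and the recurrence gives $b_k=0$ for $k\ge1$. Thus $\theta_k=0$ for $k\ge1$, while $\theta_0=0$ by centering.

The diagonals $\theta_{k,k+d}$ are treated in the same way, so $\Theta=0$. Hence $\cB=0$, $H=0$ and $\sigma=0$. The remaining parts of $\Phi^\circ$ vanish as in Proposition~\ref{prop:halfplane}.
\end{proof}

\begin{corollary}
Let $\varphi,\psi$ be bounded and harmonic on $\D$.
\begin{enumerate}
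\item[(a)] $T_\varphi T_\psi-T_{\varphi\psi}$ has finite rank if and only if one symbol is constant, or $\varphi,\psi,\varphi\psi$ are analytic with rational primitives, or their complex conjugates are.
\item[(b)] For $\alpha\in L^\infty$, $T_\varphi T_\psi-T_\alpha$ is compact if and only if the Berezin transform of $\varphi\psi-\alpha$ and the function $(1-|z|^2)^2|\nabla\varphi||\nabla\psi|$ both tend to zero at the boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) is Theorem~\ref{thm:compact}(iv) with $N=1$. In (a) we have $\sigma=0$, so conditions (i) and (ii) of Theorem~\ref{thm:finite} say that $f\otimes q=p\otimes g=0$. Two nonconstant symbols must then be both analytic or both coanalytic. By reflection we may assume the former. The remaining condition is $\mathscr R_{f,p}\in(z-w)^3\Sep$.

If it holds, then
\[
\partial_z\mathscr R_{f,p}=f'(z)\bigl((z-w)p(w)-F_p(z)+F_p(w)\bigr)\in(z-w)\Sep .
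\]
So the divided difference of $F_p$ is separable, and $F_p$ is rational by Kronecker's theorem on Hankel matrices. Differentiation in $w$ gives the same for $F_f$, and then \eqref{eq:R} gives it for $F_{fp}$. Conversely, if the three primitives are rational, $\mathscr R_{f,p}$ is a polynomial divided by one-variable polynomials without zeros in $\D$. The numerator vanishes to third order on $z=w$, and so is divisible by $(z-w)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(a)}]
Let $\Pi(x)=(x+2)(x-1)(x-2)\cdots(x-N+1)$, with roots $\lambda_1,\dots,\lambda_N$. Since $\Pi'(0)/\Pi(0)<0$, there is $\mu\in(-2,0)$ with $\Pi(\mu)=\Pi(0)$. Put $\ell(z)=\mathrm i\log(1-z)$, whose real part is bounded, and take
\[
\varphi_j=\frac{e^{\lambda_j\ell}}{\lambda_j\Pi'(\lambda_j)},\qquad\psi_j=\frac{e^{(\mu-\lambda_j)\ell}}{\mu-\lambda_j}.
\]
The partial fraction expansion of $1/\Pi$ gives $\sum\varphi_j\psi_j=\mu^{-1}e^{\mu\ell}(1/\Pi(\mu)-1/\Pi(0))=0$. Moreover,
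\[
\Delta\Phi=\ell'(z)\ell'(w)e^{\mu\ell(w)}\sum_j\frac{e^{\lambda_j(\ell(z)-\ell(w))}}{\Pi'(\lambda_j)} .
\]
The sum $\sum_j\lambda_j^m/\Pi'(\lambda_j)$ is $0$ for $m\le N-2$ and $1$ for $m=N-1$. This gives the stated vanishing. It also shows that the weighted expression in Theorem~\ref{thm:compact}(iv) with $k=N+1$ tends to $2^{N+1}$ as $z\to1$ along the real axis. So the operator is not compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(b)} and \textup{(c)}]
We construct identities $Y_0+Y_1U=0$ on $\HH$ with $Y_0\ne0$, and then copy them at a sparse sequence of scales in $\D$. Let $\cP$ be the space of polynomials in $(1+z)^{-1}$, and let $\cP_0$ consist of those vanishing at $0$ and $\infty$. The space
\[
\cV=\{v'':v\in\cP_0,\ v'(0)=v''(0)=0\}\subset\cP_0\cap A^2(\HH)
\]
has finite codimension in $\cP$.

\smallskip\noindent\emph{Step 1: prescribed off-diagonal blocks.}
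For $K\in\cV\otimes\cV$ we have
\[
\Delta((z-w)^3K)=(z-w)\bigl\{(z-w)^2K_{zw}+3(z-w)(K_w-K_z)-6K\bigr\}.
\]
The one-variable factors inside the braces have the forms $u,zu,u',zu',z^2u'$ with $u=v''\in\cV$. Their primitives
\[
v',\quad zv'-v,\quad v'',\quad zv''-v',\quad z^2v''-2zv'+2v
\]
lie in $\cP_0$. So the braces equal $2\sum f_j'\otimes p_j'$ with $f_j,p_j\in\cP_0$. By \eqref{eq:DR}, the kernel $2\sum\mathscr R_{f_j,p_j}-(z-w)^3K$ has the form $a(z)+b(w)$. It vanishes to third order on $z=w$, and hence is zero. By Proposition~\ref{prop:kernels}, the operator
\[
Z_K=\sum_j(T_{f_j}T_{p_j}-T_{f_jp_j})
\]
has $[Z_KU]=K$, and its other three kernels vanish. In particular $Z_{u\otimes v}=(\cdot,v)\,u$.

\smallskip\noindent\emph{Step 2: three factors.}
Fix $0\ne u\in\cV$, and write $u=\sum_{m\le l}c_m\partial_w^mk_w|_{w=1}$. Let $g=G'$, where $G\in\cP$, $G'(0)=0$, and $G$ vanishes to order at least $l+2$ at $1$. Differentiating \eqref{eq:vectors} in $w$ and using \eqref{eq:hankel}, we get
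\[
T_{Ug}u=Uu_1,\qquad u_1=\Bigl(G(z)\sum_m\frac{c_m(m+1)!}{(z-1)^{m+2}}\Bigr)' .
\]
The map $G\mapsto u_1$ is linear and injective from an infinite-dimensional space into $\cP$. We can therefore choose $G$ with $0\ne u_1\in\cV$. Then $T_{Ug}Z_{u\otimes u}=UZ_{u_1\otimes u}\ne0$. Take
\[
Y_0=T_{Ug}Z_{u\otimes u},\qquad Y_1=-UZ_{u_1\otimes u}U .
\]

\smallskip\noindent\emph{Step 3: one nonharmonic symbol.}
Choose $0\ne u\in\cP$ with $z^mu,\,z^mu'\in\cV$ for $0\le m\le4$; these are finitely many linear conditions. Put $\Psi=\rho^2\,u\otimes u$ and $\Theta=\Delta(\rho^2\Psi)=\sum f_j\otimes q_j$, with $f_j,q_j\in\cV$. This kernel is symmetric, nonzero and divisible by $\rho^2$. Let
\[
Y_0=\sum_j(T_{f_j}T_{Uq_j}+T_{Uq_j}T_{f_j})-T_{\Theta^\flat}.
\]
Then $UY_0U=Y_0$ and $\sigma=\Theta^\flat\ne0$. So $Y_0\neq0$ by Proposition~\ref{prop:halfplane}. Since $\sigma=\partial\bar\partial((z+\bar z)^4u\,Uu)$, integration by parts gives $\hk_\sigma=0$. Hence $[Y_0U]=[UY_0]=0$.

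The $f_j$ have rational primitives, so $\hk_{f_j}$ is separable by \eqref{eq:hankel}. Thus $\Delta\cB$ is separable, with factors in $A^2$. By \eqref{eq:PDE}, $\Delta^3(\rho^2(\cB-\Psi))=0$, and Lemma~\ref{lem:legendre} gives $\Delta\cB=\Delta\Psi$. Therefore
\[
K:=[Y_0]=[UY_0U]=\rho^{-2}\Theta+\Delta\Psi\in\cV\otimes\cV .
\]
Comparing the four kernels gives $Y_0=Z_KU+UZ_K$. Take $Y_1=-Z_K-UZ_KU$.

\smallskip\noindent\emph{Step 4: transfer to the disk.}
Put $\epsilon_m=1/m!$. For $f\in\cP_0$ define
\[
f^\sharp(z)=\sum_{m\ge1}f\bigl((1-z)/\epsilon_m\bigr).
\]
On $\overline\HH$ we have $|f(\xi)|\le C\min(|\xi|,|\xi|^{-1})$. So $f^\sharp$ is bounded and analytic on $\D$, and continuous on $\overline\D\setminus\{1\}$. Let $m(a)$ minimize $|\log(|1-a|/\epsilon_m)|$. The same bound gives
\begin{equation}\label{eq:sharp}
f^\sharp(z)=f\bigl((1-z)/\epsilon_{m(a)}\bigr)+o(1)\qquad(a\to1,\ |1-z|\asymp|1-a|).
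\end{equation}

Form $X_0,X_1$ from $Y_0,Y_1$ by replacing each of $f_j,p_j,q_j,g$ by its $\sharp$ version, also inside the symbols $f_jp_j$ and $\Theta^\flat=\sum f_jUq_j$. In the example of Step 3 we make one correction. The function $\sum f_j^\sharp Uq_j^\sharp$ on the unit circle tends to zero at $1$, by \eqref{eq:sharp} and because $\Theta^\flat$ vanishes on $\mathrm i\mathbb R\cup\{\infty\}$. Let $\eta$ be its Poisson integral, which is continuous on $\overline\D$ with $\eta(1)=0$. Subtract $T_\eta$ from $X_0$.

Consider an admissible sequence, and pass to subsequences as needed. If $a_n\to\zeta\ne1$, all limit symbols are constant. The semicommutator terms then have limit zero, and the choice of $\eta$ gives $X_0^\infty=X_1^\infty=0$.

If $a_n\to1$, then $|1-L_nz|\asymp|1-a_n|$ for fixed $z$, so \eqref{eq:sharp} applies. The maps $(1-L_nz)/\epsilon_{m(a_n)}$ tend either to $\infty$ or to $\lambda z+\mathrm ib$, with $\lambda\ge0$ and $b$ real. If the limit is $\infty$ or $\lambda=0$, the limit symbols are the values of the half-plane symbols at one point of $\mathrm i\mathbb R\cup\{\infty\}$. Again $X_0^\infty=X_1^\infty=0$. If $\lambda>0$, then $c=-2b/\lambda$, and the change of variable $z\mapsto\lambda z+\mathrm ib$ shows that $X_0^\infty+X_1^\infty U_c$ is unitarily equivalent to $Y_0+Y_1U=0$.

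By Lemma~\ref{lem:limits}, $X_0+X_1U$ is compact. Along $a_n=1-\epsilon_n$, however, $X_i^\infty=Y_i\ne0$, so neither $X_0$ nor $X_1$ is compact. Step 3 gives (b), and Step 2 gives (c).
\end{proof}

\end{document}
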